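# The Number of Control States of a Pushdown Process Is Not Computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In bisimulation semantics, the control states of a pushdown automaton cannot be eliminated. This is why context-free grammars need a form of state awareness before they match pushdown automata. We ask how many control states a given process needs, and prove that no algorithm can tell. For every fixed $k\ge 5$, it is undecidable whether a pushdown automaton is bisimilar to one with $k$ states. The least number of states cannot be approximated either: for every $K\ge 6$, no algorithm separates the processes for which five states suffice from those that need at least $K$. These results hold for strong, branching and weak bisimilarity alike, and also for the number of parameters of a recursive specification. Saving control states can cause an increase in size that exceeds every computable function.

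## 1. Introduction

Students of automata theory learn that the control states of a pushdown automaton are a convenience. When an automaton is converted into a context-free grammar and back, a single state remains, accepting by empty stack. The conversion works by guessing in which state each stack symbol will be removed. A language does not record when a guess is made, but a user who interacts with the machine can notice. In bisimulation semantics, therefore, control states are a real resource.

Baeten, Carissimo and Luttik [BCL23] examined the consequences for the correspondence between automata and grammars. They show that every one-state pushdown automaton has a guarded sequential specification, and that some two-state automaton has none. To bridge the gap they add state awareness to the grammar, in the form of one signal for each control state. Costa Martins [CM26] pointed out that their correspondence proof overlooks the need for silent steps, and established the correspondence modulo branching bisimilarity for a simplified calculus.

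In this paper we consider the question that comes next: *how much* state awareness does a given process need? That is, what is the least number of control states of an automaton with this behaviour?

There are good reasons to expect an algorithm. Strong bisimilarity of pushdown automata is decidable [Sén05], so an equivalent automaton of least total size can be found by search. It is also decidable whether the stack can be dispensed with altogether [Jan13], and the exact complexity of that problem is known [GP26]. The number of states is different from the total size, however, because states may be traded for arbitrarily many stack symbols.

Our main result is that the least number of states is not computable, and cannot even be estimated. Given a two-counter machine and a number $K\geq 6$, we construct a pushdown automaton without silent steps, with the following two properties.

- If the counters of the machine stay bounded, the automaton is strongly bisimilar to one with five states.
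- Otherwise, every weakly bisimilar automaton has at least $K$ states, however it uses silent steps.

For deterministic automata and their languages, the hierarchy by number of states goes back to Harrison and Havel [HH73], and the question of computing the level of a language is recorded in [Mas12]. Our construction uses nondeterminism and does not address that question. The closest results we know of concern cost register automata. Their number of registers can be minimised over a field [BLR23], but not over the min-plus semiring [AAS25], where equivalence itself is already undecidable.

Three known ideas enter the proof. The first is the undecidability of boundedness for counters with resets [DFS98, May03], which was also used to show that strongest polynomial invariants of programs are not computable [HOPW18]. The second is the encoding of disjunction in bisimilarity, familiar from Defender's forcing [JS08] and from [CBW12]. The third is the relation between pushdown automata and first-order grammars [Jan18]. What is new is their use to make the number of control states depend on a computation. We prove the versions that we need.

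## 2. Preliminaries

A *process graph* consists of a set of states, a transition relation labelled by $\mathcal A\cup\{\tau\}$, a root, and a set of accepting states. Here $\mathcal A$ is a set of actions and $\tau\notin\mathcal A$ is the silent step. We write $s{\downarrow}$ if $s$ is accepting, and $s\Rightarrow t$ if $s$ reaches $t$ by zero or more $\tau$-steps.

**Definition 2.1.** A symmetric relation $R$ on states is a *bisimulation* if, whenever $s\mathrel R t$:

1. $s\xrightarrow{a}s'$ implies $t\xrightarrow{a}t'$ for some $t'$ with $s'\mathrel R t'$, for all $a\in\mathcal A\cup\{\tau\}$;
2. $s{\downarrow}$ implies $t{\downarrow}$.

It is a *weak bisimulation* if, whenever $s\mathrel R t$:

1. $s\xrightarrow{a}s'$ with $a\in\mathcal A$ implies $t\Rightarrow\xrightarrow{a}\Rightarrow t'$ for some $t'$ with $s'\mathrel R t'$;
2. $s\xrightarrow{\tau}s'$ implies $t\Rightarrow t'$ for some $t'$ with $s'\mathrel R t'$;
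3. $s{\downarrow}$ implies $t\Rightarrow t'$ for some $t'$ with $t'{\downarrow}$.

The largest such relations are *(strong) bisimilarity* $\sim$ and *weak bisimilarity* $\approx$. Process graphs are compared by their roots.

Both relations are equivalences, and they coincide on graphs without $\tau$-steps. Branching bisimilarity, with or without preservation of divergence, lies between them.

**Lemma 2.2.** *Let $s_0\to s_1\to\dots\to s_n\xrightarrow{e}s'$ be a path in a $\tau$-free graph, and let $\gamma\approx s_0$. Then $\gamma$ has a computation ending with an $e$-step, in which every state before that step is weakly bisimilar to some $s_i$.*

*Proof.* A state of a $\tau$-free graph can answer a $\tau$-step only by standing still. So if $\delta$ is weakly bisimilar to such a state, then so is every $\tau$-successor of $\delta$, to the same state.

Now match the path step by step. Consider a matching segment $\delta\Rightarrow\delta_1\xrightarrow{a}\delta_2\Rightarrow\delta'$ with $\delta\approx s_{i-1}$ and $\delta'\approx s_i$. The states up to $\delta_1$ are weakly bisimilar to $s_{i-1}$. The state $\delta_2$ is weakly bisimilar to some successor of $s_{i-1}$. Hence all states from $\delta_2$ to $\delta'$ are weakly bisimilar to that successor, and thus to $s_i$. Finally, match the $e$-step and stop as soon as $e$ has been executed. ∎

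## 3. Pushdown Automata

We use the model of [BCL23].

**Definition 3.1.** A *pushdown automaton* has a finite set $Q$ of control states, an initial state, a set of accepting states, a finite stack alphabet $\mathcal D$, and finitely many rules
$$q\xrightarrow{a[d/\beta]}q',\qquad a\in\mathcal A\cup\{\tau\},\quad d\in\mathcal D\cup\{\epsilon\},\quad \beta\in\mathcal D^*.$$
The states of its process graph are the *configurations* $(q,\alpha)\in Q\times\mathcal D^*$. A rule with $d\in\mathcal D$ yields the transitions $(q,d\alpha)\xrightarrow a(q',\beta\alpha)$. A rule with $d=\epsilon$ applies only to the empty stack, and yields $(q,\epsilon)\xrightarrow a(q',\beta)$. The root is the initial state with the empty stack. A configuration is accepting if its control state is.

When the top symbol is removed, only the control state can carry information to the rest of the stack. We turn this observation into a lower bound.

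Fix an action $e$. In a $\tau$-free graph, let $\operatorname{dist}(s)$ be the length of a shortest path from $s$ to a state with an outgoing $e$-step, or $\infty$ if there is no such path. Bisimilar states have the same distance.

**Definition 3.2.** A *$K$-fan* at $s$ consists of $K$ paths that start in $s$ and end in states with an outgoing $e$-step. We require that, leaving out their first state, no state on one path is bisimilar to a state on another.

**Theorem 3.3.** *Suppose that a $\tau$-free process graph has $K$-fans at reachable states of arbitrarily large distance. Then every weakly bisimilar pushdown automaton has at least $K$ control states.*

*Proof.* Let a weakly bisimilar automaton be given. Call a computation from a configuration $(q,d)$, with $d\in\mathcal D$, *local* if it takes no step from an empty stack. Such a computation can be replayed on top of any stack. By convention, every computation from a configuration $(q,\epsilon)$ is local.

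There are finitely many configurations of these two forms. For each of them that has a local computation ending with an $e$-step, fix one such computation. Let $N$ bound the lengths of the computations we fixed.

Take a reachable state $s$ with a $K$-fan and $\operatorname{dist}(s)>N$. Some configuration is weakly bisimilar to $s$. Among all such configurations, choose $(q,\alpha)$ with $\alpha$ as short as possible. It has no computation of length at most $N$ ending with an $e$-step, since $s$ could not match it. It does have some computation ending with an $e$-step, so $\alpha\neq\epsilon$. Write $\alpha=d\beta$.

Apply Lemma 2.2 to the $j$-th path of the fan. Suppose the resulting computation takes all its steps from stacks higher than $\beta$. Then $(q,d)$ has a local computation ending with an $e$-step. Replaying the fixed one on top of $\beta$ gives a computation of length at most $N$, which we have excluded.

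A step lowers the stack by at most one symbol. So the computation visits a configuration $(q_j,\beta)$ before its final step. By minimality of $\alpha$, this configuration is not weakly bisimilar to $s$. It is therefore weakly bisimilar to a later state on the $j$-th path.

By the definition of a fan, the configurations $(q_1,\beta),\dots,(q_K,\beta)$ are pairwise inequivalent. Hence $q_1,\dots,q_K$ are distinct. ∎

## 4. Sequential Processes with Parameters

Our automata are easier to describe on the grammar side. We use recursive specifications in which identifiers take processes as parameters. These are essentially the first-order grammars of [Jan18].

*Terms* over the parameters $x_1,\dots,x_k$ are given by
$$u ::= x_i \;\mid\; \sum_{j\in J}a_j.u_j \;\mid\; X(u_1,\dots,u_m),$$
where $J$ is finite and $X$ is an identifier of arity $m$. We call terms of the second kind *sums*. The empty sum is $\mathbf 0$, and $a.u$ is a sum with one summand. We write $a^n.u$ for $u$ prefixed $n$ times by $a$, and $u[\vec v]$ for the result of substituting $\vec v$ for the parameters of $u$.

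**Definition 4.1.** A *specification with $k$ parameters*, $k\ge1$, consists of finitely many identifiers of arity at most $k$, a closed root term, and for each identifier an equation
$$X(x_1,\dots,x_m)\stackrel{\rm def}{=}\Delta(X),$$
where $\Delta(X)$ is a sum over $x_1,\dots,x_m$. The states of its process graph are the closed terms. A sum $\sum_j a_j.u_j$ has an $a_j$-transition to each $u_j$, and $X(\vec v)$ has the transitions of $\Delta(X)[\vec v]$. No state is accepting.

The specification is *strict* if $\tau$ does not occur in it, and every argument list occurring in it either consists of sums only or is of the form $(x_1,\dots,x_m)$.

Bisimilarity is preserved by prefixing and summation. The next theorem shows that each parameter costs one control state.

**Theorem 4.2.** *From a specification with $k$ parameters one can compute a weakly bisimilar pushdown automaton with $k$ states. If the specification is strict, the automaton is $\tau$-free and strongly bisimilar to it.*

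*Proof.* The control states are $1,\dots,k$, and none is accepting. A stack symbol is a $k$-tuple of terms, each of which is $\mathbf 0$ or occurs as a subterm in the specification. Write $[u]$ for the tuple $(u,\dots,u)$.

We consider stacks with $[\mathbf 0]$ at the bottom. Such a stack has a $k$-tuple of closed terms as its value:
$$\operatorname{val}([\mathbf 0])=(\mathbf 0,\dots,\mathbf 0),\qquad \operatorname{val}(\sigma\alpha)=\sigma[\operatorname{val}(\alpha)].$$
The configuration $(i,\alpha)$ *denotes* the $i$-th component of $\operatorname{val}(\alpha)$.

To each term $u$ we assign a pair $\lceil u\rceil$ of a state and a string of stack symbols:

- $\lceil x_i\rceil=(i,\epsilon)$;
- $\lceil u\rceil=(1,[u])$ if $u$ is a sum;
- $\lceil Y(v_1,\dots,v_m)\rceil=(1,[\Delta(Y)]\,\sigma)$ with $\sigma=(v_1,\dots,v_m,\mathbf 0,\dots,\mathbf 0)$, where $\sigma$ is omitted if the argument list is $(x_1,\dots,x_m)$.

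In each case we have:

$(*)$ if $\lceil u\rceil=(j,\beta)$, then $(j,\beta\alpha)$ denotes a term bisimilar to $u[\operatorname{val}(\alpha)]$.

The rules for state $i$ and top symbol $\sigma$ are as follows. If $\sigma_i$ is a sum, each summand $a.u$ gives a rule $i\xrightarrow{a[\sigma/\beta]}j$, where $(j,\beta)=\lceil u\rceil$. Otherwise there is a single *administrative* rule $i\xrightarrow{\tau[\sigma/\beta]}j$, where $(j,\beta)=\lceil\sigma_i\rceil$.

Relate each configuration to the closed terms that are bisimilar to its denotation. If $\sigma_i$ is a sum, then by $(*)$ the transitions of the configuration and of its denotation match exactly. An administrative step preserves the denotation up to $\sim$. It either lowers the stack or leads to a configuration where $\sigma_i$ is a sum, so sequences of administrative steps are finite. The relation is therefore a weak bisimulation.

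For a strict specification, only tuples of sums are ever pushed. Restricting the stack alphabet to these removes all administrative rules, and the relation is a bisimulation.

It remains to start from the empty stack. If $u$ is the root and $\lceil u\rceil=(j,\beta)$, then $\gamma=(j,\beta[\mathbf 0])$ denotes a term bisimilar to $u$. Make $1$ the initial state, and add a rule $1\xrightarrow{a[\epsilon/\beta']}j'$ for each transition $\gamma\xrightarrow a(j',\beta')$. The symbol $[\mathbf 0]$ has no rules, so the stack never becomes empty again. Hence $(1,\epsilon)\sim\gamma$. ∎

**Example 4.3.** Let $E_j=e.t^j.\mathbf 0$. The terms $E_1,\dots,E_K$ are pairwise non-bisimilar. Consider
$$Y(x_1,\dots,x_K)\stackrel{\rm def}{=}g.Y(t.x_1,\dots,t.x_K)+\sum_{j=1}^K o.x_j$$
with root $Y(E_1,\dots,E_K)$. By Theorem 4.2, $K$ states suffice. The reachable state $Y(t^n.E_1,\dots,t^n.E_K)$ has distance $n+1$, and its $o$-transitions begin a $K$-fan. By Theorem 3.3, $K$ states are necessary, even modulo weak bisimilarity.

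Two changes to this example would make fewer states suffice. We could bound the number of $g$-steps, or we could make the $K$ arguments bisimilar. Our reduction combines the two: the arguments will stay distinct only for as long as a counter lasts.

## 5. Counters and flags

### Counters with resets

A deterministic *two-counter machine* has finitely many locations. Each location is halting or carries one of the instructions

- add 1 to counter $i$ and go to $\ell'$;
- if counter $i$ is zero go to $\ell'$, otherwise subtract 1 from it and go to $\ell''$.

The machine starts in location $\ell_0$ with both counters zero. It is *bounded* if the counter values on its run are bounded. Boundedness is undecidable. Indeed, an unbounded machine does not halt, and a bounded one can be run until it halts or repeats a configuration. So a decision procedure would solve the halting problem, contradicting [Min67].

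We shall be able to penalise a decrement of a counter that is zero, but not a false claim that a counter is zero. We therefore pass to a model without zero tests.

A *reset machine* has finitely many locations, three counters $\vec n=(n_1,n_2,n_3)\in\mathbb N^3$, and finitely many instructions $(\ell,\mathit{op},\ell')$. The operation $\mathit{op}$ is $\mathsf{inc}\,i$, $\mathsf{dec}\,i$ or $\mathsf{reset}\,i$. These add 1 to $n_i$, subtract 1 from it, and set it to zero, respectively. The operation $\mathsf{dec}\,i$ is *enabled* only if $n_i>0$, and the others are always enabled. The machine is nondeterministic, and starts in a location $\ell_0$ with all counters zero.

The following is the budget construction of [DFS98, May03], with three counters.

**Lemma 5.1.** *From a two-counter machine $M$ one can compute a reset machine $R$ with the following properties. If $M$ is bounded, $R$ has finitely many reachable configurations. Otherwise, $n_3$ takes arbitrarily large values in reachable configurations of $R$.*

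*Proof.* The locations of $R$ are those of $M$, a location $\mathit{back}$, and fresh intermediate locations that let us write sequences of operations. The instructions are:

1. for an increment of counter $i$ at $\ell$: from $\ell$ to $\ell'$ by $\mathsf{dec}\,3;\mathsf{inc}\,i$;
2. for a test of counter $i$ at $\ell$: from $\ell$ to $\ell'$ by $\mathsf{reset}\,i$, and from $\ell$ to $\ell''$ by $\mathsf{dec}\,i;\mathsf{inc}\,3$;
3. from every location of $M$ to $\mathit{back}$ by $\mathsf{reset}\,3$;
4. from $\mathit{back}$ to itself by $\mathsf{dec}\,i;\mathsf{inc}\,3$, for $i=1,2$;
5. from $\mathit{back}$ to $\ell_0$ by $\mathsf{reset}\,1;\mathsf{reset}\,2;\mathsf{inc}\,3$.

A run splits into rounds, each ending with (5). A round starts at $\ell_0$ with counters $(0,0,B)$ for some *budget* $B$. The total $n_1+n_2+n_3$ does not exceed $B$ before the last operation of the round. So the next budget is at most $B+1$, and it is at most $B$ if some reset in the round is applied to a nonzero counter.

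Suppose the sum of the counters of $M$ never exceeds $m$, and consider a completed round with budget $m+1$. If all its resets of type (2) are applied to zero counters, then it follows the run of $M$. In that case $n_3>0$ when (3) is executed. So in any case some reset is applied to a nonzero counter. By induction, no budget exceeds $m+1$, and hence no counter does.

Suppose $M$ is unbounded. With budget $B$, follow the run of $M$ until the sum of its counters first equals $B$. Now $n_3=0$. Execute (3), empty the first two counters by (4), and execute (5). The new budget is $B+1$. ∎

### Counters as processes

A *numeral* is a term $t^n.\mathbf 0$. Distinct numerals are not bisimilar. Since we can add prefixes to a parameter but cannot remove them, we represent counters as differences with a reference process $z$:
$$\operatorname{code}(z,\vec n)=(z,\;t^{n_1}.z,\;t^{n_2}.z,\;t^{n_3}.z).$$
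For each operation, the following table defines a tuple $\operatorname{upd}_{\mathit{op}}(z,y_1,y_2,y_3)$ of four sums and a pair $\operatorname{test}_{\mathit{op}}(z,y_1,y_2,y_3)$.

| $\mathit{op}$ | new $z$ | new $y_i$ | new $y_j$ for $j\ne i$ | test |
|---|---|---|---|---|
| $\mathsf{inc}\,i$ | $t.z$ | $t^2.y_i$ | $t.y_j$ | $(t.z,\,z)$ |
| $\mathsf{dec}\,i$ | $t^2.z$ | $t.y_i$ | $t^2.y_j$ | $(y_i,\,z)$ |
| $\mathsf{reset}\,i$ | $t.z$ | $t.z$ | $t.y_j$ | $(t.z,\,z)$ |

The next lemma is read off from the table.

**Lemma 5.2.** *Apply $\operatorname{upd}_{\mathit{op}}$ and $\operatorname{test}_{\mathit{op}}$ to $\operatorname{code}(z,\vec n)$.*

1. *If $\mathit{op}$ is enabled at $\vec n$ with result $\vec n'$, the update is $\operatorname{code}(z',\vec n')$, where $z'$ is $t.z$ or $t^2.z$. If moreover $z$ is a numeral, the test consists of two distinct numerals.*
2. *If $\mathit{op}$ is not enabled at $\vec n$, the test is $(z,z)$.*

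### Flags

A specification cannot inspect whether the two terms of a test are bisimilar. It can, however, build terms whose behaviour depends on this.

For $m\ge2$, a tuple of terms $\vec p=(p_1,\dots,p_m)$ and terms $u,v$, define
$$F_j(\vec p;u,v)\;=\;a.(b.p_j+c.u)\;+\sum_{i\ne j}a.(b.p_i+c.v)\qquad(1\le j\le m).$$
We write $F(\vec p;u,v)$ for the tuple of these $m$ sums, and call its components *flags*. A tuple of closed terms is *separated* if its components are pairwise non-bisimilar, and *merged* if they are all bisimilar.

**Lemma 5.3.** *Let $\vec p,u,v$ be closed.*

1. *If $\vec p$ is separated and $u\not\sim v$, then $F(\vec p;u,v)$ is separated.*
2. *If $\vec p$ is merged or $u\sim v$, then $F(\vec p;u,v)$ is merged.*

*Proof.* (1) Let $j\ne j'$. Suppose $F_{j'}$ matches the $a$-step from $F_j$ to $b.p_j+c.u$. As $\vec p$ is separated, it must do so by moving to $b.p_j+c.v$. This requires $u\sim v$.

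(2) If $u\sim v$, every $F_j$ is bisimilar to $\sum_i a.(b.p_i+c.u)$. If $\vec p$ is merged, then, as $m\ge2$, every $F_j$ is bisimilar to $a.(b.p_1+c.u)+a.(b.p_1+c.v)$. ∎

So flags that are updated at every step remain separated until the first illegal decrement, and are merged from then on.

## 6. The reduction

Fix a reset machine $R$ and a number $K\ge6$. Let $\vec E=(E_1,\dots,E_K)$ be as in Example 4.3, and write $\vec y=(y_1,y_2,y_3)$. The specification $\Delta_{R,K}$ has an identifier $X_\ell$ for each location of $R$, and one more identifier $W$:
$$
\begin{aligned}
X_\ell(z,\vec y,p_1,p_2)\stackrel{\rm def}{=}{}&\sum_{(\ell,\mathit{op},\ell')}g.X_{\ell'}\big(\operatorname{upd}_{\mathit{op}}(z,\vec y),\;F(p_1,p_2;\operatorname{test}_{\mathit{op}}(z,\vec y))\big)\\
&+\;g.W\big(t.z,\;t.y_3,\;F(\vec E;p_1,p_2)\big),\\[4pt]
W(z,y,p_1,\dots,p_K)\stackrel{\rm def}{=}{}&g.W\big(t^2.z,\;t.y,\;F(p_1,\dots,p_K;y,z)\big)\;+\;o.p_1 .
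\end{aligned}
$$
The sum ranges over the instructions of $R$ that leave $\ell$. The root is $X_{\ell_0}(\mathbf 0,\mathbf 0,\mathbf 0,\mathbf 0,\mathbf 0,t.\mathbf 0)$. This specification is strict and has $K+2$ parameters.

The process has two phases. In the first it follows instructions of $R$, enabled or not, and keeps two flags. In the second it keeps $K$ flags and counts down the third counter. The $K$ flags can thus stay separated for long only if $R$ can legally reach a large value of $n_3$.

**Proposition 6.1.** *If $n_3$ takes arbitrarily large values in reachable configurations of $R$, then every pushdown automaton weakly bisimilar to $\Delta_{R,K}$ has at least $K$ states.*

*Proof.* Take a run of $R$ to a configuration $(\ell,\vec n)$, and put $n=n_3$. The two flags of the root are separated. By Lemmas 5.2(1) and 5.3(1), following the run leads to a state
$$X_\ell(\operatorname{code}(z,\vec n),p_1,p_2),$$
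where $z$ is a numeral and $p_1\not\sim p_2$. The terms $p_1,p_2$ contain no identifiers and no action $e$.

Now enter $W$ and take $n$ further $g$-steps. The states visited are
$$W(t^{2r+1}.z,\;t^{n+r+1}.z,\;\vec p^{\,r})\qquad(0\le r\le n),$$
where
$$\vec p^{\,-1}=\vec E,\qquad \vec p^{\,0}=F(\vec E;p_1,p_2),\qquad \vec p^{\,r+1}=F(\vec p^{\,r};\,t^{n+r+1}.z,\,t^{2r+1}.z).$$
For $r<n$ the two numerals in the last test differ. By Lemma 5.3(1), all of $\vec p^{\,-1},\dots,\vec p^{\,n}$ are separated. The state $s=p^n_1$ is reachable by one more $o$-step.

For $0\le r\le n$, each component of $\vec p^{\,r}$ has, for every $j$, an $a$-step to a term $b.p^{r-1}_j+c.w$. It has no other steps, and $e$ does not occur in $w$. By induction on $r$,
$$\operatorname{dist}(p^r_j)=2r+2,\qquad \operatorname{dist}(b.p^r_j+c.w)=2r+3\qquad(r\ge-1).$$
For each $j$ we obtain a path
$$s\xrightarrow a b.p^{n-1}_j+c.w\xrightarrow b p^{n-1}_j\xrightarrow a\cdots\xrightarrow b p^{-1}_j=E_j .$$
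States at different positions on these paths have different distances, so they are not bisimilar. States at the same position on different paths are not bisimilar either, because each $\vec p^{\,r}$ is separated.

Hence the paths form a $K$-fan at a reachable state of distance $2n+2$. Since $n$ can be arbitrarily large, Theorem 3.3 applies. ∎

For the other direction we have to describe the whole process with five parameters, including everything that follows an illegal step. Before such a step, the counters can be stored in the name of the identifier. After it, the counters may be unbounded, but a single flag suffices.

**Proposition 6.2.** *If $R$ has finitely many reachable configurations, then $\Delta_{R,K}$ is bisimilar to a strict specification with five parameters.*

*Proof.* We introduce three groups of identifiers. In the claims (A), (B) and (C) below, the parameters range over all closed terms without identifiers.

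*Merged flags.* Define
$$
\begin{aligned}
X^\dagger_\ell(z,\vec y,p)\stackrel{\rm def}{=}{}&\sum_{(\ell,\mathit{op},\ell')}g.X^\dagger_{\ell'}\big(\operatorname{upd}_{\mathit{op}}(z,\vec y),\;F_1(p,p;\operatorname{test}_{\mathit{op}}(z,\vec y))\big)\\
&+\;g.W^\dagger\big(t.z,\;t.y_3,\;F_1(\vec E;p,p)\big),\\[4pt]
W^\dagger(z,y,p)\stackrel{\rm def}{=}{}&g.W^\dagger\big(t^2.z,\;t.y,\;F_1(p,\dots,p;y,z)\big)\;+\;o.p ,
\end{aligned}
$$
with $K$ copies of $p$ in the last occurrence of $F_1$. We claim that, if all $p_j\sim p$, then
$$X_\ell(z,\vec y,p_1,p_2)\sim X^\dagger_\ell(z,\vec y,p),\qquad W(z,y,p_1,\dots,p_K)\sim W^\dagger(z,y,p).\tag{A}$$
Indeed, match corresponding summands. After a $g$-step, the counter arguments on the two sides are identical. By Lemma 5.3(2) and congruence, all new flags on the left are bisimilar to the new flag on the right. After an $o$-step we have $p_1\sim p$. So these pairs, together with $\sim$, form a bisimulation.

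*The second phase.* Let $n$ be one of the finitely many reachable values of $n_3$. We define tuples $U^{n,r}$ of $K+2$ sums over the parameters $z,p_1,p_2$, for $0\le r\le n+1$. First,
$$U^{n,0}=\big(t.z,\;t^{n+1}.z,\;F(\vec E;p_1,p_2)\big).$$
Next, $U^{n,r+1}$ is the argument list of the recursive call in the equation of $W$, with $U^{n,r}$ substituted for the parameters of $W$.

The first two components of $U^{n,r}$ are $t^{2r+1}.z$ and $t^{n+r+1}.z$. They coincide for $r=n$. By Lemma 5.3(2), the last $K$ components of $U^{n,n+1}$ are therefore merged, whatever the values of the parameters. Define
$$
\begin{aligned}
W_{n,r}(z,p_1,p_2)&\stackrel{\rm def}{=}g.W_{n,r+1}(z,p_1,p_2)+o.U^{n,r}_3\qquad(0\le r<n),\\
W_{n,n}(z,p_1,p_2)&\stackrel{\rm def}{=}g.W^\dagger\big(U^{n,n+1}_1,U^{n,n+1}_2,U^{n,n+1}_3\big)+o.U^{n,n}_3 .
\end{aligned}
$$
Then
$$W(U^{n,r})\sim W_{n,r}(z,p_1,p_2)\qquad(0\le r\le n).\tag{B}$$
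For $r=n$ this follows from (A), and for smaller $r$ by downward induction.

*The first phase.* For each reachable configuration $\kappa=(\ell,\vec n)$ of $R$, we introduce an identifier $X_\kappa(z,p_1,p_2)$. Its equation has the summand $g.W_{n_3,0}(z,p_1,p_2)$, and one further summand for each instruction $(\ell,\mathit{op},\ell')$. To describe the latter, let $(z',\vec y\,')$ and $(u,v)$ be the results of applying $\operatorname{upd}_{\mathit{op}}$ and $\operatorname{test}_{\mathit{op}}$ to $\operatorname{code}(z,\vec n)$.

- If the instruction is enabled at $\kappa$, it leads to a reachable configuration $\kappa'$. The summand is $g.X_{\kappa'}\big(z',F(p_1,p_2;u,v)\big)$.
- If it is not enabled, the summand is $g.X^\dagger_{\ell'}\big(z',\vec y\,',F_1(p_1,p_2;u,v)\big)$.

We claim that
$$X_\ell(\operatorname{code}(z,\vec n),p_1,p_2)\sim X_\kappa(z,p_1,p_2).\tag{C}$$
Again match corresponding summands. An enabled instruction leads to another pair of the form (C), by Lemma 5.2(1). For an instruction that is not enabled, Lemma 5.2(2) gives $u=v$. The new flags are then merged, and the two successors are bisimilar by (A). The step into the second phase leads to $W(U^{n_3,0})$ on the left, which is bisimilar to the successor on the right by (B). So these pairs, together with $\sim$, form a bisimulation.

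The three groups together contain finitely many identifiers, each of arity three or five. Every argument list consists of sums, or is the unchanged parameter list $(z,p_1,p_2)$. So the new specification is strict. As its root we take $X_{\kappa_0}(\mathbf 0,\mathbf 0,t.\mathbf 0)$, where $\kappa_0$ is the initial configuration of $R$. By (C), this is bisimilar to the root of $\Delta_{R,K}$. ∎

## 7. Minimisation

We can now prove the main theorem.

**Theorem 7.1.** *Given a two-counter machine $M$ and a number $K\ge6$, one can compute a $\tau$-free pushdown automaton $P$ with $K+2$ states, and a bisimilar strict specification with $K+2$ parameters, such that the following hold.*

1. *If $M$ is bounded, then $P$ is strongly bisimilar to a $\tau$-free pushdown automaton with five states, and to a strict specification with five parameters.*
2. *If $M$ is unbounded, then every pushdown automaton weakly bisimilar to $P$ has at least $K$ states, and every specification weakly bisimilar to $P$ has at least $K$ parameters.*

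*Proof.* Take $R$ from Lemma 5.1, and obtain $P$ from $\Delta_{R,K}$ by Theorem 4.2. Part (1) follows from Proposition 6.2 and Theorem 4.2. Part (2) for automata is Proposition 6.1. For specifications, it follows from the case of automata and the first statement of Theorem 4.2. ∎

The automata $P$ are of a simple kind. They use seven actions, regardless of $M$ and $K$. Their stack does not shrink before the $o$-step and does not grow after it.

Let $\simeq$ be any equivalence with ${\sim}\subseteq{\simeq}\subseteq{\approx}$. Write $\operatorname{st}_\simeq(P)$ for the least number of states of a pushdown automaton equivalent to $P$.

**Corollary 7.2.** *For every such equivalence $\simeq$, the following hold, already for $\tau$-free input automata $P$.*

1. *For each fixed $k\ge5$, it is undecidable whether $\operatorname{st}_\simeq(P)\le k$.*
2. *For no function $f:\mathbb N\to\mathbb N$ is there an algorithm that, given $P$, returns a number between $\operatorname{st}_\simeq(P)$ and $f(\operatorname{st}_\simeq(P))$.*

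*Both statements remain true if the equivalent automaton is required to be $\tau$-free. They also hold for the least number of parameters of a specification equivalent to a given one.*

*Proof.* For (1), apply Theorem 7.1 with $K=k+1$. For (2), choose $K\ge6$ larger than $f(1),\dots,f(5)$. The number returned is then less than $K$ if $M$ is bounded, and at least $K$ otherwise. In both cases we could decide boundedness. The variants follow in the same way. ∎

For the last two consequences we use the theorem of Sénizergues [Sén05] that strong bisimilarity of two pushdown automata is decidable. Here $\tau$ is treated as an ordinary action. Acceptance can be encoded by a fresh action, and the test for the empty stack by a bottom symbol. In particular, we can enumerate all automata bisimilar to a given one, so the property $\operatorname{st}_\sim(P)\le k$ is semi-decidable.

**Corollary 7.3.** *It is undecidable whether a pushdown automaton has the least number of states among all strongly bisimilar ones.*

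*Proof.* Otherwise we could enumerate the automata bisimilar to $P$ until we meet a minimal one, and so compute $\operatorname{st}_\sim(P)$. ∎

By the *size* of an automaton we mean the length of its description.

**Corollary 7.4.** *Let $K\ge6$, and let $h$ be a computable function. There is a $\tau$-free pushdown automaton with $K+2$ states, say of size $n$, that is strongly bisimilar to a five-state automaton, while every strongly bisimilar automaton with fewer than $K$ states has size greater than $h(n)$.*

*Proof.* Suppose not. Given $M$, construct $P$ as in Theorem 7.1, and let $n$ be its size. Up to renaming, there are finitely many automata of size at most $h(n)$ with fewer than $K$ states. Test each of them for bisimilarity with $P$. By our assumption and Theorem 7.1, some test succeeds if, and only if, $M$ is bounded. This would decide boundedness. ∎

## 8. Conclusion

The correspondence between pushdown automata and grammars in bisimulation semantics requires information to be passed from one stack symbol to the next. It may be carried by control states, by the signals that represent them, or by parameters. We asked how many control states a given process requires, and found the following answer.

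> **The least number of control states of a pushdown process is not computable. For every $K\ge 6$, no algorithm distinguishes the processes that need at most five states from those that need at least $K$.**

The obstacle does not lie in comparing processes, since strong bisimilarity is decidable. It also does not disappear when silent steps are allowed. A proposed automaton with few states can be checked for strong bisimilarity, but there is no computable bound on how large it may have to be.

The number five accounts for three counters, their common reference, and one flag. Our reduction does not settle the decision problem for $k\le4$. The case $k=2$ seems especially interesting, since two states are what [BCL23] uses for sequential specifications without signals.

## References

[AAS25] S. Almagor, G. Arbel and S. Sheinvald. Unambiguisability and register minimisation of min-plus models. arXiv:2512.09484, 2025.

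[BCL23] J. C. M. Baeten, C. Carissimo and B. Luttik. Pushdown automata and context-free grammars in bisimulation semantics. *Logical Methods in Computer Science* 19(1):15, 2023.

[BLR23] Y. I. Benalioua, N. Lhote and P.-A. Reynier. Minimizing cost register automata over a field. arXiv:2307.13505, 2023.

[CBW12] D. Chen, F. van Breugel and J. Worrell. On the complexity of computing probabilistic bisimilarity. In *Proc. FoSSaCS*, 2012.

[CM26] E. Costa Martins. The theory of sequential value passing. arXiv:2612.01335, 2026.

[DFS98] C. Dufourd, A. Finkel and Ph. Schnoebelen. Reset nets between decidability and undecidability. In *Proc. ICALP*, 1998.

[GP26] S. Göller and P. Parys. Weak bisimulation finiteness of pushdown systems with deterministic ε-transitions is 2-ExpTime-complete. arXiv:2608.10583, 2026.

[HH73] M. A. Harrison and I. M. Havel. Strict deterministic grammars. *Journal of Computer and System Sciences* 7:237–277, 1973.

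[HOPW18] E. Hrushovski, J. Ouaknine, A. Pouly and J. Worrell. Polynomial invariants for affine programs. In *Proc. LICS*, 2018.

[Jan13] P. Jančar. Deciding semantic finiteness of pushdown processes and first-order grammars w.r.t. bisimulation equivalence. arXiv:1305.0516.

[Jan18] P. Jančar. Equivalence of pushdown automata via first-order grammars. arXiv:1812.03518, 2018.

[JS08] P. Jančar and J. Srba. Undecidability of bisimilarity by Defender's forcing. *Journal of the ACM* 55(1), 2008.

[Mas12] T. Masopust. A note on limited pushdown alphabets in stateless deterministic pushdown automata. arXiv:1208.5002, 2012.

[May03] R. Mayr. Undecidable problems in unreliable computations. *Theoretical Computer Science* 297:337–354, 2003.

[Min67] M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[Sén05] G. Sénizergues. The bisimulation problem for equational graphs of finite out-degree. *SIAM Journal on Computing* 34(5):1025–1106, 2005.
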